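\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\kc}{k^{\mathrm c}}
\newcommand{\kab}{k^{\mathrm{ab}}}
\newcommand{\Qpab}{\mathbb Q_p^{\mathrm{ab}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gal}{Gal}

\title[Avoiding integers over abelian closures]
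{Avoiding algebraic integers of bounded house over abelian closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field, let $A\ge1$, and let $h\in k^{\mathrm{ab}}(x)$ have at least two poles. We show that
\[ \{\alpha\in k^{\mathrm{ab}} : h(\alpha)\text{ is an algebraic integer of house at most }A\} \]
is infinite exactly when a M\"obius substitution over $k^{\mathrm{ab}}$ turns $h$ into a Laurent polynomial taking such values at all roots of unity. This Laurent polynomial has at most $A^2$ terms. Over the cyclotomic closure we also treat functions with one pole, and improve both bounds in a theorem of Chen. Loxton's theorem is false over $k^{\mathrm{ab}}$. We replace it by a new finiteness theorem: modulo roots of unity, only finitely many elements of $k^{\mathrm{ab}}$ are bounded above and below at all places.
\end{abstract}

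\maketitle

\section{Introduction}

\subsection{Avoidance over cyclotomic and abelian closures}
Throughout, $k\subset\Qb\subset\CC$ is a number field and $\UU$ is the group of roots of unity. We write $\kc=k(\UU)$, and $\kab$ for the maximal abelian extension of $k$. Poles are counted in $\PP^1(\CC)$, without multiplicity. Our terminology follows \cite{Chen}.

\begin{definition}
For $A\ge1$, let $P_A$ be the set of algebraic integers of \emph{house} at most $A$, that is, with all complex conjugates of modulus at most $A$. Let $F\subseteq\Qb$ be a field and $h\in F(x)$, with iterates $h^n$.
\begin{itemize}
\item We call $h$ \emph{$P_A$-avoiding} over $F$ if $h(\alpha)\in P_A$ for only finitely many $\alpha\in F$.
\item We call $h$ \emph{strongly $P_A$-avoiding} over $F$ if only finitely many $\alpha\in F$ satisfy $h^n(\alpha)\in P_A$ for some $n\ge1$.
\end{itemize}
\end{definition}

The case $A=1$ concerns roots of unity. It was studied over $\kc$ by Dvornicich and Zannier \cite{DZ} and by Ostafe \cite{Ost}, and over $\kab$ by Ostafe, Sha, Shparlinski and Zannier \cite{OSSZ}. For general $A$ there is the following result.

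\begin{theorem*}[Chen, {\cite[Theorem 1.3]{Chen}}]
If $h\in\kc(x)$ is not $P_A$-avoiding over $\kc$, then for some nonconstant $S\in\kc(x)$ the function $h(S(x))$ is a Laurent polynomial with $O_{k,\eps}(A^{2+\eps})$ terms. One can take $\deg S\le2$ when $\deg h$ is large in terms of $k$ and $A$.
\end{theorem*}

The threshold for $\deg h$ in \cite[Theorem 2.7]{Chen} comes from work of Fuchs and Zannier \cite{FZ}. It is $O_{k,\eps}(A^{4+\eps})$ for polynomials and $\exp(O_{k,\eps}(A^{2+\eps}))$ in general.

More recently, Bajpai, Das, Kedlaya and Mello \cite{BDKM} described $P_A\cap\kc$ by finitely many Laurent polynomials evaluated at roots of unity. Ferraguti and Pagano \cite{FP} and Ji, Song and Xie \cite{JSX} determined when the backward orbit of a single point contains infinitely many points of $\kab$. The latter results reduce strong avoidance to avoidance for most $h$, but they do not establish avoidance itself.

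Both \cite{Chen} and \cite{BDKM} rest on Loxton's theorem \cite{Lox}, which writes a cyclotomic integer of bounded house as a bounded sum of roots of unity. No such statement holds over $\kab$ in general (Remark~\ref{rem:siegel}). This leaves the following question.

\begin{ques*}
Which rational functions are $P_A$-avoiding over $\kab$, and what are the correct bounds in Chen's theorem?
\end{ques*}

\subsection{Summary of results}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a field with $\kc\subseteq F\subseteq\kab$, let $A\ge1$, and let $h\in F(x)$ be nonconstant. If $h$ has only one pole, assume $F=\kc$.
\begin{itemize}
\item The function $h$ fails to be $P_A$-avoiding over $F$ if and only if, for some nonconstant $S\in F(x)$, the function $h(S(x))$ is a Laurent polynomial mapping $\UU$ into $P_A$. Such a Laurent polynomial has at most $A^2$ terms.
\item In that case one can take $\deg S=1$ if $h$ has two poles, and $\deg S\le2$ if $h$ has one pole and $\deg h>7\log A$.
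\end{itemize}
\end{theorem}

Here a term means a monomial with nonzero coefficient. The case $F=\kc$ implies Chen's theorem, with bounds that no longer depend on $k$. The order of magnitude $A^2$ is optimal (Remark~\ref{rem:sharp}). The case $F=\kab$ gives the following extension of \cite[Corollary 1.4]{Chen}, whose second part has no condition on the poles.

\begin{corollary}\label{cor:poles}
Let $h\in\kab(x)$ be nonconstant.
\begin{itemize}
\item If $h$ has at least three poles, then it is $P_A$-avoiding over $\kab$ for every $A$.
\item In general, $h$ is $P_A$-avoiding over $\kab$ for every $A$ if and only if no nonconstant $S\in\kab(x)$ makes $h(S(x))$ a Laurent polynomial with algebraic integer coefficients.
\end{itemize}
\end{corollary}

Together with \cite{FP}, this yields a statement about orbits. Let $T_d$ denote the Chebyshev polynomial of degree $d$.

\begin{corollary}\label{cor:strong}
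Let $h\in\kab(x)$ have degree $d$ and at least three poles. Suppose that $h$ is not conjugate over $\Qb$ to $x^{\pm d}$, to $\pm T_d$, or to a Latt\`es map of a CM elliptic curve. Then $h$ is strongly $P_A$-avoiding over $\kab$ for every $A$.
\end{corollary}

One case is not settled here: we do not prove the criterion of Theorem~\ref{thm:main}, for a prescribed value of $A$, when $h$ has a single pole and $F=\kab$.

\subsection{Outline}
Section~\ref{sec:full} states our replacement for Loxton's theorem, Theorem~\ref{thm:northcott}, and the precise forms of Theorem~\ref{thm:main}. Section~\ref{sec:background} gathers auxiliary results. Theorem~\ref{thm:northcott} is proved in Section~\ref{sec:northcott}, which is the core of the paper. Sections~\ref{sec:avoid} and~\ref{sec:strong} deduce the results on avoidance and on strong avoidance.

\section{Full statement of results}\label{sec:full}

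\begin{definition}
For $u\in\Qb^\times$ and a place $v$ of $\QQ$, put
\[ \nm u_v=\max_{\iota\colon\Qb\to\CC_v}\bigl|\log|\iota u|\bigr|,
\qquad \nm u=\sum_v\nm u_v. \]
Here $\CC_\infty=\CC$, and $|p|=1/p$ in $\CC_p$.
\end{definition}

The function $\nm\cdot$ is Galois invariant and satisfies $\nm{uu'}\le\nm u+\nm{u'}$ and $\nm{u^n}=|n|\,\nm u$. It is at least the logarithmic Weil height. Hence it vanishes exactly on $\UU$, and it is constant on cosets of $\UU$.

\begin{theorem}\label{thm:northcott}
For every number field $k$ and every $B>0$, the set
\[ \{u\in(\kab)^\times:\nm u\le B\} \]
is a finite union of cosets of $\UU$.
\end{theorem}

\begin{remark}
The numbers $1-\xi$ with $\xi\in\UU$ show that $\nm u$ cannot be replaced by the Weil height or by the house, even for units.

The closest earlier results known to us are the positive lower bound for the height on $(\kab)^\times\setminus\UU$ in \cite{AD,AZ}, and the finiteness of $q$-Weil numbers modulo $\UU$ in finite extensions of $\QQ^{\mathrm{ab}}$ in \cite{SZ}. A $q$-Weil number satisfies $\nm u\le\frac32\log q$, so Theorem~\ref{thm:northcott} extends the latter result to $\kab$.
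\end{remark}

The next definition is a variant of the notion of witness in \cite{Chen}.

\begin{definition}
An \emph{$A$-witness} for $h$ over $F$ is a Laurent polynomial $L=h\circ S$, with $S\in F(x)$ nonconstant, such that $L(\UU)\subseteq P_A$.
\end{definition}

By Lemma~\ref{lem:coeff} below, the last condition says that $L$ has algebraic integer coefficients and that all Galois conjugates of $L$ are bounded by $A$ on the unit circle.

\begin{theorem}\label{thm:two}
Let $\kc\subseteq F\subseteq\kab$, and let $h\in F(x)$ have at least two poles. Then
\[ \{\alpha\in\PP^1(F):h(\alpha)\in P_A\} \]
is the union of a finite set and finitely many sets $S(\UU)$, where $S\in F(x)$ has degree $1$ and $h\circ S$ is an $A$-witness. If $h$ has at least three poles, the set is finite.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $h\in\Qb[x]$ be a nonconstant polynomial.
\begin{enumerate}
\item If $h\in\kc[x]$ is not $P_A$-avoiding over $\kc$, then it has an $A$-witness over $\kc$.
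\item If $\deg h>7\log A$, then in every $A$-witness $h\circ S$ over $\Qb$ we have $S=ax^m+b+cx^{-m}$ for some $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
Let $d\ge4$ be a power of $2$. The Rudin--Shapiro polynomial $R$ of degree $d-1$ has coefficients $\pm1$, and $|R|\le\sqrt{2d}$ on the unit circle. Thus $h=R(x)/x$ is not $P_A$-avoiding for $A=\sqrt{2d}$. If $h\circ S$ is a Laurent polynomial, then $S$ has no zeros or poles in $\CC^\times$, so it is a monomial. Hence every witness has $A^2/2$ terms. The ultraflat polynomials of the preprint \cite{OAI} give $(1-o(1))A^2$ terms in the same way.

The example $h=x^n$, $S=x+x^2$, $A=2^n$ shows that the constant $7$ in Theorem~\ref{thm:one}(2) cannot be replaced by any number less than $1/\log2$.
\end{remark}

\begin{remark}\label{rem:siegel}
This remark is not used later. It explains why Loxton's theorem is unavailable, and why a single pole is different.

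Take $k=\QQ(i)$, a prime $p\equiv3\pmod 4$, and the value $\theta_p=g_{(0,1/p)}(i)$ of a Siegel function. The following facts are standard \cite[Chapters 2 and 11]{KL}. The number $\theta_p$ is an algebraic integer in $\kab$, and $\theta_p^{p^2-1}/p$ is a unit. Up to roots of unity, its conjugates have the form $g_a(i)$ with $a\in[0,1)^2$, and these are uniformly bounded by the product expansion of $g_a$.

So all $\theta_p$ lie in one set $P_A$. On the other hand, if $p$ is unramified in a number field $K$, its ramification indices in finite subextensions of $K(\UU)$ divide $(p-1)p^j$ for some $j$. Then $\theta_p\notin K(\UU)$. Therefore $P_A\cap\kab$ is not covered by the values of finitely many Laurent polynomials over $\Qb$ at roots of unity.
\end{remark}

\section{Background}\label{sec:background}

\subsection{Tools from arithmetic geometry}
We quote three results. A \emph{torsion coset} in $\Gm^r$ is a translate of a subtorus by a torsion point.

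\begin{theorem}[{\cite{Lox}, \cite[Theorem L]{DZ}}]\label{thm:loxton}
Given $k$ and $A$, there are a finite set $E\subset k$ and an integer $d_0$ such that every element of $P_A\cap\kc$ has the form $\sum_{i=1}^de_i\xi_i$ with $d\le d_0$, $e_i\in E$ and $\xi_i\in\UU$.
\end{theorem}

\begin{theorem}[\cite{Lau}]\label{thm:laurent}
The Zariski closure of a set of torsion points in $\Gm^r$ is a finite union of torsion cosets.
\end{theorem}

\begin{theorem}[{\cite{Bilu}, \cite[Theorem 3.7]{Yuan}}]\label{thm:equi}
Let $K$ be a number field embedded in $\CC_v$. Let $(\xi_n)$ be a sequence of torsion points of $\Gm^r$ with only finitely many terms in each proper subvariety. Then the Galois orbits of the $\xi_n$ over $K$ equidistribute. The limit is Haar measure on the unit torus if $v=\infty$, and the Dirac mass at the Gauss point otherwise.
\end{theorem}

The first assertion of the next lemma is the equidistribution argument of \cite{BDKM}.

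\begin{lemma}\label{lem:coeff}
Let $L\in\Qb[x_1^{\pm1},\dots,x_r^{\pm1}]$ take values in $P_A$ on a Zariski dense set of torsion points. Then the coefficients of $L$ are algebraic integers, and every conjugate of $L$ is bounded by $A$ on the unit torus. Consequently $L(\UU^r)\subseteq P_A$, and $L$ has at most $A^2$ terms.
\end{lemma}

\begin{proof}
There are countably many subvarieties over $\Qb$, so the dense set contains a sequence as in Theorem~\ref{thm:equi}. Let $K$ be a number field containing the coefficients $c_m$ of $L$. For each complex embedding of $K$, the closed condition $|L|\le A$ holds on all the Galois orbits, and hence on the unit torus. For each $p$-adic embedding, the condition $|L|\le1$ passes in the same way to the Gauss point, where $|L|=\max|c_m|$. This proves the first assertion, which gives $L(\UU^r)\subseteq P_A$.

By Parseval's identity, $\sum_m|\sigma c_m|^2\le A^2$ for each $\sigma\colon K\to\CC$. Average this over $\sigma$. By the inequality of arithmetic and geometric means, each nonzero algebraic integer $c_m$ contributes at least $1$.
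\end{proof}

\subsection{Congruences in local abelian extensions}\label{ssec:local}
Let $p>5$ be prime. Let $K_0$ be the maximal unramified extension of $\QQ_p$, and let $K_f=K_0(\zeta_{p^f})$. By the local Kronecker--Weber theorem, $\Qpab=\bigcup_fK_f$. For $f\ge1$, the extension $K_f/K_{f-1}$ is cyclic of degree $N$, where $N=p-1$ if $f=1$ and $N=p$ if $f\ge2$. We fix $\tau_{p,f}\in\Gal(\Qpab/K_{f-1})$ restricting to a generator. We also fix a lift $\sigma_p\in\Gal(\Qpab/\QQ_p)$ of the Frobenius automorphism of $K_0$.

\begin{lemma}\label{lem:local}
Let $f\ge1$ and $\tau=\tau_{p,f}$. There is a $\ZZ_p$-module $\mathcal L$ of linear forms in $N$ variables over $\ZZ_p$, the same for all $f\ge2$, with the following properties.
\begin{enumerate}
\item A nonzero common zero of $\mathcal L$ in $\overline{\FF}_p^{\,N}$ has fewer than $N/2$ vanishing coordinates.
\item If $1\le T\le p^{1/10}$, and $z\in K_f$ satisfies $|z|\le T$, then
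\[ |\ell(z,\tau z,\dots,\tau^{N-1}z)|\le Tp^{-1/5}\qquad\text{for all }\ell\in\mathcal L. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lfloor p/5\rfloor$, so that $2m<N/2$. We first define a submodule $V\subset\ZZ_p^N$.

If $f=1$, write $K_1=K_0(\pi)$ with $\pi^{p-1}=-p$. Then $\tau\pi=t\pi$ for a primitive $(p-1)$-th root of unity $t\in\ZZ_p$. Let $V$ be spanned by the vectors $(t^{il})_{0\le i<N}$ with $|l|\le m$. If $f\ge2$, let $V$ be spanned by the vectors $(i^l)_{0\le i<N}$ with $0\le l\le2m$.

In both cases, a nontrivial $\overline\FF_p$-linear combination of the spanning vectors has at most $2m$ vanishing coordinates, by counting roots of a polynomial. In particular these vectors are independent modulo $p$, so $V$ is a direct summand of $\ZZ_p^N$. Let $\mathcal L$ consist of the forms vanishing on $V$. Its zero set over $\overline\FF_p$ is $V\otimes\overline\FF_p$, which proves (1).

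We prove (2) for $f=1$. Write $z=\sum_{l=-m}^{p-2-m}z_l\pi^l$ with $z_l\in K_0$. The nonzero terms have distinct absolute values, so each has absolute value at most $T$. Since $l/(p-1)<4/5$, we get $|z_l|<p$, and hence $|z_l|\le1$. The terms with $|l|\le m$ contribute nothing to $\ell(z,\dots,\tau^{N-1}z)$. The others contribute at most $|\pi|^{m+1}\le p^{-1/5}$.

Now let $f\ge2$. Put $\pi=\zeta_{p^f}-1$ and $e=p^{f-1}(p-1)$. Then
\[ |\tau\pi/\pi-1|=p^{-1/(p-1)+1/e}\le p^{-1/p}. \]
Expanding in the basis $1,\pi,\dots,\pi^{e-1}$ over $K_0$ shows that $|(\tau-1)y|\le p^{-1/p}|y|$ for all $y\in K_f$. We have
\[ \tau^iz=\sum_{l\ge0}\binom il(\tau-1)^lz, \]
and the vector $\bigl(\binom il\bigr)_{0\le i<p}$ lies in $V$ for $l\le2m$. So the value of $\ell$ is at most $p^{-(2m+1)/p}T\le p^{-1/5}T$ in absolute value.
\end{proof}

\subsection{An estimate on capacities}
Let $\mathcal K\subset\CC$ be compact and connected, with more than one point. There is a conformal map $\Psi(w)=\kappa w+O(1)$, with $\kappa>0$, from $\{|w|>1\}$ onto the unbounded component of $\CC\setminus\mathcal K$. The number $\kappa$ is the \emph{capacity} of $\mathcal K$. Every monic polynomial of degree $n$ has maximum modulus at least $\kappa^n$ on $\mathcal K$. See \cite{Pom} for these facts and for Faber polynomials.

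\begin{lemma}\label{lem:cap}
Let $S=ax^s+bx^j+(\text{terms of degree}<j)$ be a complex Laurent polynomial, with $ab\ne0$ and $0<|j|<s$. Then the image of the unit circle under $S$ has capacity $\kappa$ with $\kappa^6\ge2.39\,|a^5b|$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sixth Faber polynomial of the image. It has degree $6$ and leading coefficient $\kappa^{-6}$, and
\[ \Phi(\Psi(w))=w^6+\sum_{l\ge1}c_lw^{-l}. \]
For $r>1$ let $D_r$ be the compact region bounded by the curve $\Psi(\{|w|=r\})$. The integral of $|\Phi'|^2$ over $D_r$ equals $\pi(6r^{12}-\sum l|c_l|^2r^{-2l})$, so $\sum l|c_l|^2\le6$. By the Cauchy--Schwarz inequality and the maximum principle,
\[ |\Phi|\le8+\sqrt{6\log2}<10.04\qquad\text{on }D_{\sqrt2}. \]

Let $G$ be the Green function, equal to $\log|\Psi^{-1}|$ on the image of $\Psi$ and to $0$ elsewhere. The function $G(S(x))-s\log|x|$ is subharmonic and bounded on $\{|x|>1\}$, and tends to $0$ at the unit circle. Hence it is nonpositive. Thus $S$ maps the circle of radius $\rho=2^{1/(2s)}$ into $D_{\sqrt2}$.

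The monomial $x^{5s+j}$ has coefficient $6a^5b$ in $S^6$. It does not occur in $S^5$, whose exponents are either $5s$ or at most $4s+j$. It does not occur in lower powers of $S$ either, because $5s+j>4s$. Cauchy's inequality for $\Phi\circ S$ now gives
\[ 10.04\ge6|a^5b|\,\kappa^{-6}\rho^{5s+j}\ge24|a^5b|\,\kappa^{-6}.\qedhere \]
\end{proof}

\section{Proof of finiteness modulo roots of unity}\label{sec:northcott}

Several ideas in this section come from Amoroso, Dvornicich and Zannier \cite{AD,AZ}: the separate treatment of ramified and unramified primes, the use of congruences valid at all places above a prime, and the lowering of a conductor by a root of unity. Determinants that collect Frobenius congruences at many primes appear in the work of Cantor and Straus \cite{CS} on Lehmer's problem. The new point is to apply a determinant to a greedily chosen basis of monomials in the conjugates of $u$, within a lattice of exponents on which the $p$-adic gain exceeds the loss in every direction.

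Enlarging $k$ enlarges $\kab$, so we assume that $k/\QQ$ is Galois, of degree $g$. Call a prime $p>5$ \emph{split} if it splits completely in $k$. For each split $p$, fix an embedding $k\to\QQ_p$. A \emph{$p$-embedding} is an extension $\iota\colon\kab\to\CC_p$ of the fixed embedding. Its image lies in $\Qpab$.

An element $\rho\in\Gal(\Qpab/\QQ_p)$ induces the element $\iota^{-1}\rho\iota$ of $\Gal(\kab/k)$. This does not depend on $\iota$, because $\Gal(\kab/k)$ is abelian. We denote it again by $\rho$, so that
\[ \iota(\rho u)=\rho(\iota u)\qquad\text{for every $p$-embedding }\iota. \]
This applies to the elements $\sigma_p$ and $\tau_{p,f}$ of Section~\ref{ssec:local}. For $f\ge0$, let $M_{p,f}$ be the group of $u\in(\kab)^\times$ with $\iota u\in K_f$ for one, and hence for every, $p$-embedding. These groups increase with $f$, and their union is $(\kab)^\times$.

\subsection{A criterion for bounded degree}
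For $a\in\ZZ^r$ we write $|a|=\sum|a_i|$.

\begin{lemma}\label{lem:det}
Let $\Lambda\subseteq\ZZ^r$ be a subgroup, and let $a\mapsto w^a$ be a homomorphism $\Lambda\to(\kab)^\times$. Let $Q\colon\Lambda\to\RR$ have finite sublevel sets, let $\Sigma$ be a finite set of split primes, and let $C>0$. Suppose that for each $a\in\Lambda$ and $p\in\Sigma$ there are $\gamma_p(a)\in\RR$ and coefficients $c_b\in\QQ_p$ such that
\begin{equation}\label{eq:approx}
\Bigl|\iota(w^a)-\sum_{Q(b)<Q(a)}c_b\,\iota(w^b)\Bigr|\le e^{-\gamma_p(a)}
\end{equation}
for all $p$-embeddings $\iota$ simultaneously. Suppose also that
\begin{equation}\label{eq:gain}
\frac1g\sum_{p\in\Sigma}\gamma_p(a)\ge\nm{w^a}+|a|-C\qquad\text{for all }a\in\Lambda.
\end{equation}
Then the degree of $k(w^a:a\in\Lambda)$ over $k$ is bounded in terms of $r$ and $C$.
\end{lemma}

\begin{proof}
Call this field $E$. It is Galois over $k$, of finite degree $n$, and it is spanned over $k$ by the $w^a$. Enumerate $\Lambda$ so that $Q$ is nondecreasing. Let $\mathcal B$ be the set of $a$ for which $w^a$ is not in the $k$-span of its predecessors. Then $(w^a)_{a\in\mathcal B}$ is a basis of $E/k$. Let $\Delta\in k^\times$ be its discriminant.

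For an embedding $j\colon k\to\CC_v$ we have $j\Delta=\det(\iota w^a)^2$, where $a$ runs over $\mathcal B$ and $\iota$ over the extensions of $j$ to $E$. The ultrametric inequality and Hadamard's inequality give
\[ \tfrac12\log|j\Delta|\le\sum_{a\in\mathcal B}\nm{w^a}_v+
\begin{cases}\frac12n\log n&\text{if }v=\infty,\\ 0&\text{otherwise.}\end{cases} \]

Suppose that $j$ is the fixed embedding at some $p\in\Sigma$. If $Q(b)<Q(a)$, then $w^b$ is a $k$-linear combination of basis elements preceding $w^a$. So a unitriangular change of columns replaces each column by the one appearing in \eqref{eq:approx}. For this $j$ we therefore have
\[ \tfrac12\log|j\Delta|\le-\sum_{a\in\mathcal B}\gamma_p(a). \]

There are $g$ embeddings $j$ for each $v$. The product formula for the norm of $\Delta$ yields
\[ \sum_{a\in\mathcal B}\sum_{p\in\Sigma}\gamma_p(a)\le g\sum_{a\in\mathcal B}\nm{w^a}+\frac g2\,n\log n. \]
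By \eqref{eq:gain}, the average of $|a|$ over $\mathcal B$ is at most $C+\frac12\log n$. Hence at least half of the elements of $\mathcal B$ satisfy $|a|\le2C+\log n$. Counting lattice points gives $n\le2(4C+2\log n+1)^r$, which bounds $n$.
\end{proof}

\subsection{Unramified primes}

\begin{proposition}\label{prop:unram}
For all $B>0$ and $X_0>0$ there is a finite set $\Sigma$ of split primes greater than $X_0$ such that
\[ \Bigl\{u\in\bigcap_{p\in\Sigma}M_{p,0}:\nm u\le B\Bigr\} \]
meets only finitely many cosets of $\UU$.
\end{proposition}

\begin{proof}
By Mertens' theorem for $k$, the sum of $(\log p)/p$ over split $p\le X$ is $g^{-1}\log X+O(1)$. So we can fix $c>1$ such that, for every $X\ge1$, the set $\Sigma$ of split primes in $(X,cX]$ satisfies
\[ H:=\sum_{p\in\Sigma}\frac{\log p}p\ge2gB. \]
Next fix $X\ge\max(X_0,3,e^B)$ with $\log X\ge4gc(B+1)$. Put
\[ \eps=\frac{\log(cX)}{cX},\qquad\lambda_p=\frac{\eps p}{\log p}\quad(p\in\Sigma). \]
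Then $\eps X\ge4g(B+1)$ and $0<\lambda_p\le1$.

Let $u$ belong to the set in question, and put $w_p=\sigma_p(u)/u^p$ for $p\in\Sigma$. For a $p$-embedding $\iota$, we have $\iota u\in K_0$ and $\bigl|\log|\iota u|\bigr|\le B<\log p$. So $\iota u$ is a unit, and
\begin{equation}\label{eq:frob}
|\iota w_p-1|\le1/p.
\end{equation}
We apply Lemma~\ref{lem:det} with $\Lambda=\ZZ^\Sigma$ and $w^a=\prod w_p^{a_p}$. For $a\in\Lambda$ define
\[ s=\sum_ppa_p,\qquad Q(a)=s^2+\sum_p\lambda_pp^2a_p^2,\qquad\nu_p=s+\lambda_ppa_p. \]
Since $w^a=u^{-s}\prod\sigma_p(u)^{a_p}$, we have $\nm{w^a}\le B|s|+B|a|$.

We first check \eqref{eq:approx}. If $e_p$ is the basis vector indexed by $p$, then
\[ Q(a-je_p)=Q(a)-2jp\nu_p+(1+\lambda_p)j^2p^2. \]
This is less than $Q(a)$ when $j$ has the sign of $\nu_p$ and $0<|j|<|\nu_p|/p$. Let $J$ be the largest integer less than $|\nu_p|/p$, or $J=0$ if $\nu_p=0$. Then
\[ w^a\bigl(1-w_p^{-\operatorname{sgn}\nu_p}\bigr)^J \]
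equals $w^a$ plus an integer combination of elements $w^b$ with $Q(b)<Q(a)$. By \eqref{eq:frob}, it has absolute value at most $p^{-J}$ under every $p$-embedding. So \eqref{eq:approx} holds with
\[ \gamma_p(a)=|\mu_p|-\log p,\qquad\text{where }\mu_p=\frac{\log p}p\,\nu_p=\frac{\log p}p\,s+\eps pa_p. \]

We now check \eqref{eq:gain}. Put $\Gamma=\sum_p|\mu_p|$. From $\sum_p\mu_p=(H+\eps)s$ we get $H|s|\le\Gamma$. It follows that
\[ \eps X|a|\le\sum_p|\eps pa_p|\le\Gamma+H|s|\le2\Gamma. \]
Therefore
\[ \nm{w^a}+|a|\le B|s|+(B+1)|a|\le\frac\Gamma{2g}+\frac\Gamma{2g}, \]
which gives \eqref{eq:gain} with $C=\sum_{p\in\Sigma}\log p$.

Fix one $p\in\Sigma$. By Lemma~\ref{lem:det}, the degree of $w_p$ is bounded independently of $u$. Its height is at most $(p+1)B$. By Northcott's theorem, $w_p$ takes only finitely many values. If $u$ and $u'$ give the same value, then $\sigma_p(u/u')=(u/u')^p$. This forces $\nm{u/u'}=p\nm{u/u'}$, so $u/u'\in\UU$.
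\end{proof}

\subsection{Ramified primes}

\begin{proposition}\label{prop:ram}
Let $B>0$, and let $p$ be a split prime with
\begin{equation}\label{eq:large}
\log p\ge10(B+gB+g).
\end{equation}
Then the following set is finite:
\[ \mathcal C=\{\tau_{p,f}(u)/u: f\ge1,\ u\in M_{p,f},\ \nm u\le B\}. \]
\end{proposition}

\begin{proof}
Fix $f$, and let $N$, $\tau$ and $\mathcal L$ be as in Lemma~\ref{lem:local}. Take variables $x=(x_0,\dots,x_{N-1})$ and $y=(y_0,\dots,y_{N-1})$. Let $R_n\subset\ZZ_p[x,y]$ be the module of forms of bidegree $(n,n)$. Define two submodules of $R_1$ by
\[ I=\langle\ell(x)y_j,\ x_j\ell(y):\ell\in\mathcal L,\ 0\le j<N\rangle,
\qquad Z=\langle x_iy_i:0\le i<N\rangle. \]

Let $(x,y)$ be a zero of $I$ over $\overline\FF_p$ with $x\ne0$ and $y\ne0$. Then $x$ and $y$ are zeros of $\mathcal L$, and Lemma~\ref{lem:local}(1) gives an index $i$ with $x_iy_i\ne0$. So every zero of $I+Z$ has $x=0$ or $y=0$.

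By the Nullstellensatz, the ideal generated by $I+Z$ modulo $p$ contains a power of the ideal generated by $R_1$. By Nakayama's lemma, there is then an $n_0\ge1$ with $R_n=(I+Z)R_{n-1}$ for all $n>n_0$. Induction gives
\begin{equation}\label{eq:null}
R_n=I^{n-n_0}R_{n_0}+ZR_{n-1}\qquad(n>n_0).
\end{equation}
Only two modules $\mathcal L$ occur as $f$ varies, so we may choose $n_0$ independently of $f$.

Now let $u\in M_{p,f}$ with $\nm u\le B$, and put $u_i=\tau^iu$. We apply Lemma~\ref{lem:det} with $\Sigma=\{p\}$ and
\[ \Lambda=\Bigl\{a\in\ZZ^N:\sum a_i=0\Bigr\},\qquad w^a=\prod u_i^{a_i},\qquad Q(a)=\tfrac12|a|. \]
Given a $p$-embedding $\iota$, substitute $x_i=\iota u_i$ and $y_i=\iota u_i^{-1}$. All these values have absolute value at most $e^B\le p^{1/10}$. By Lemma~\ref{lem:local}(2), applied to $\iota u$ and to $\iota u^{-1}$, every element of $I$ takes a value of absolute value at most $e^{2B}p^{-1/5}$.

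Let $a\in\Lambda$ with $Q(a)=n$. Then $\iota w^a$ is the value of the monomial $x^{a^+}y^{a^-}\in R_n$, where $a^+$ and $a^-$ are the positive and negative parts of $a$. If $n>n_0$, decompose this monomial according to \eqref{eq:null}. Each $x_iy_i$ takes the value $1$. So the part in $ZR_{n-1}$ becomes a combination of the $\iota w^b$ with $Q(b)<n$, with coefficients in $\ZZ_p$ that do not depend on $\iota$. Bounding the other part, we obtain \eqref{eq:approx} with
\[ \gamma_p(a)=\tfrac15(n-n_0)\log p-2Bn. \]
For $n\le n_0$ the same formula is valid with all $c_b=0$.

We have $\nm{w^a}+|a|\le2(B+1)n$. So \eqref{eq:large} gives \eqref{eq:gain} with $C=n_0\log p$. By Lemma~\ref{lem:det}, the degree of $u_1/u_0$ is bounded independently of $u$ and $f$. Its height is at most $2B$, and Northcott's theorem finishes the proof.
\end{proof}

\begin{corollary}\label{cor:ram}
Let $B$ and $p$ be as in Proposition~\ref{prop:ram}. Let $\mathcal X\subset(\kab)^\times$ satisfy $\nm{u/u'}\le B$ for all $u,u'\in\mathcal X$. Then $\mathcal X$ meets only finitely many cosets of $\UU M_{p,0}$.
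\end{corollary}

\begin{proof}
For $f\ge1$, the homomorphism $u\mapsto\tau_{p,f}(u)/u$ on $M_{p,f}$ has kernel $M_{p,f-1}$. Choose $f_0\ge1$ with $\mathcal C\subset M_{p,f_0}$.

Let $f>f_0$ and $\tau=\tau_{p,f}$, and let $u\in M_{p,f}$ with $\nm u\le B$. Then $c=\tau(u)/u$ is fixed by $\tau$. So $u=\tau^pu=c^pu$, and $c^p=1$. Hence $c=\tau(\xi)/\xi$ for some $p^f$-th root of unity $\xi$, and $u/\xi\in M_{p,f-1}$. Repeating this, we see that every $u$ with $\nm u\le B$ lies in $\UU M_{p,f_0}$. Thus $\mathcal X$ lies in a single coset of $\UU M_{p,f_0}$.

By descending induction, it now suffices to show the following: if $\mathcal X$ lies in one coset of $\UU M_{p,f}$ with $f\ge1$, then it meets finitely many cosets of $\UU M_{p,f-1}$. Divide $\mathcal X$ by one of its elements, and multiply each quotient by a suitable root of unity. We may then assume that $\mathcal X\subset M_{p,f}$ and that $\nm u\le B$ on $\mathcal X$. The homomorphism above maps $\mathcal X$ into the finite set $\mathcal C$, and the claim follows.
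\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:northcott}]
Since $B$ is arbitrary, it suffices to treat $\mathcal X=\{u\in(\kab)^\times:\nm u\le B/2\}$. Choose $\Sigma$ by Proposition~\ref{prop:unram}, with all its elements satisfying \eqref{eq:large}. By Corollary~\ref{cor:ram}, the set $\mathcal X$ meets finitely many cosets of
\[ \bigcap_{p\in\Sigma}\UU M_{p,0}=\UU\cdot\bigcap_{p\in\Sigma}M_{p,0}. \]
To see this equality, note that $M_{p,0}$ contains all roots of unity of order prime to $p$. An element $u$ of the left side therefore lies in $\xi_pM_{p,0}$ for some $\xi_p$ of $p$-power order, and $u/\prod_p\xi_p$ lies in every $M_{p,0}$.

Let $u,u'\in\mathcal X$ lie in the same coset of this group. Up to a root of unity, $u/u'$ belongs to the set of Proposition~\ref{prop:unram}. Hence $\mathcal X$ is finite modulo $\UU$.
\end{proof}

\section{Proof of the avoidance results}\label{sec:avoid}

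\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose a M\"obius transformation $M$ sending $0$ and $\infty$ to two poles of $h$. Let $K\supseteq k$ be a number field over which $h$, $M$ and all poles of $h$ are defined. Since $h\circ M$ has poles at $0$ and $\infty$, we can write
\[ h(M(x))=\frac{U(x)}{xV(x)},\qquad U(0)\ne0,\quad\deg U>\deg V+1, \]
where $U$ and $V$ are coprime polynomials with algebraic integer coefficients.

Let $\alpha\in\PP^1(F)$ with $\beta=h(\alpha)\in P_A$. Then $u=M^{-1}(\alpha)$ lies in $(K^{\mathrm{ab}})^\times$ and is a root of $U(x)-\beta xV(x)$. The coefficients of this polynomial are algebraic integers of bounded house. Its leading and constant coefficients are those of $U$. So there is a fixed integer $D\ge1$ such that $Du$ and $D/u$ are algebraic integers of bounded house. Thus $\nm u$ is bounded. By Theorem~\ref{thm:northcott} for $K$, the numbers $u$ lie in finitely many cosets $u_1\UU,\dots,u_t\UU$.

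Suppose that $h\circ M$ has a third pole $c$. The same argument, applied to $M(x+c)$, shows that the numbers $u-c$ also lie in finitely many cosets of $\UU$. Then $|u|$ and $|u-c|$ take finitely many values. Two circles with different centres have at most two common points, so there are finitely many $\alpha$.

Suppose that $h$ has exactly two poles. Put $S_j(x)=M(u_jx)$, so that $h\circ S_j$ is a Laurent polynomial. Every solution $\alpha$ lies in some $S_j(\UU)$. Consider an index $j$ for which $S_j(\UU)$ contains infinitely many solutions. Then $S_j$ maps three points of $\UU\subset F$ into $\PP^1(F)$, so $S_j\in F(x)$. By Lemma~\ref{lem:coeff}, $h\circ S_j$ is an $A$-witness. In particular every point of $S_j(\UU)$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Part (1) follows the method of \cite{DZ,Chen,BDKM}. If $h(\alpha)\in P_A$, then $D\alpha\in P_{A'}$, where the positive integer $D$ and the number $A'$ depend only on $h$ and $A$. By Theorem~\ref{thm:loxton}, there is a linear form $\phi=\sum_{i=1}^de_ix_i$ over $k$ that takes infinitely many values on
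\[ \Xi=\{\xi\in\UU^d:h(\phi(\xi))\in P_A\}. \]
So $\phi$ is nonconstant on some irreducible component of the Zariski closure of $\Xi$. The points of $\Xi$ are dense in this component, and it is a torsion coset by Theorem~\ref{thm:laurent}.

Identify the component with $\Gm^r$, by a monomial map followed by a torsion translation. Then $\phi$ becomes a nonconstant Laurent polynomial $\phi_1$ over $\kc$, and Lemma~\ref{lem:coeff} shows that $h(\phi_1(\UU^r))\subseteq P_A$. Choose integers $n_1,\dots,n_r$ such that the monomials of $\phi_1$ remain distinct under $x_i=x^{n_i}$. Then $S(x)=\phi_1(x^{n_1},\dots,x^{n_r})$ is nonconstant, and $h\circ S$ is an $A$-witness.

For (2), let $h\circ S$ be an $A$-witness. Since $h$ is a polynomial, $S$ is a Laurent polynomial. Suppose that $S$ is not of the stated form. Translating the variable of $h$, we may assume that $S$ has no constant term. Replacing $x$ by $1/x$ if necessary, we may then write
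\[ S=ax^s+bx^j+(\text{terms of degree}<j),\qquad ab\ne0,\quad0<|j|<s. \]
Write $h=\eta\prod_{i=1}^n(x-\theta_i)$, and put $\delta=\eta^6(a^5b)^n\ne0$.

Under any $p$-adic embedding, $h\circ S$ has Gauss norm at most $1$ by Lemma~\ref{lem:coeff}. Each $S-\theta_i$ has Gauss norm at least $\max(|a|,|b|)$. The Gauss norm is multiplicative, so $|\delta|\le1$. Thus $\delta$ is an algebraic integer.

Under any complex embedding, $|h|\le A$ on the image of the unit circle under $S$. If $\kappa$ is the capacity of this image, Lemma~\ref{lem:cap} gives
\[ A^6\ge|\eta|^6\kappa^{6n}\ge2.39^n|\delta|. \]
Some conjugate of $\delta$ has modulus at least $1$. Hence $n\le(6/\log2.39)\log A\le7\log A$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $h\circ S$ is an $A$-witness over $F$, then $S(\UU)$ contains infinitely many $\alpha\in F$ with $h(\alpha)\in P_A$. The witness has at most $A^2$ terms by Lemma~\ref{lem:coeff}.

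Conversely, suppose that $h$ is not $P_A$-avoiding over $F$. If $h$ has at least two poles, Theorem~\ref{thm:two} gives an $A$-witness with $\deg S=1$. If $h$ has one pole, this pole is rational over $F=\kc$. After a M\"obius substitution over $F$, we may assume that $h$ is a polynomial. Theorem~\ref{thm:one}(1) gives an $A$-witness $h\circ S$ over $F$. If $\deg h>7\log A$, then $S=ax^m+b+cx^{-m}$ by Theorem~\ref{thm:one}(2). Every root of unity is the $m$-th power of a root of unity, so $h(ax+b+cx^{-1})$ is also an $A$-witness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poles}]
The first part is contained in Theorem~\ref{thm:two}. For the second, note that a Laurent polynomial with algebraic integer coefficients maps $\UU$ into some $P_A$. So $h$ fails to be $P_A$-avoiding for some $A$ whenever $S$ exists.

Conversely, suppose that $h$ is not $P_A$-avoiding for some $A$. If $h$ has at least two poles, apply Theorem~\ref{thm:two} and Lemma~\ref{lem:coeff}. Otherwise we may assume, as above, that $h$ is a polynomial. Choose $\alpha\in\kab$ with $h(\alpha)\in P_A$. Then $h(\alpha+Dx)$ has algebraic integer coefficients for a suitable integer $D\ge1$.
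\end{proof}

\section{Proof of the strong avoidance result}\label{sec:strong}

The passage from avoidance to strong avoidance is a direct application of the following theorem.

\begin{theorem}[Ferraguti--Pagano, {\cite[Theorem 1.2]{FP}}]\label{thm:FP}
Let $K$ be a number field, and let $h\in K(x)$ have degree $d\ge2$. Suppose that $h$ is not conjugate over $\Qb$ to $x^{\pm d}$, to $\pm T_d$, or to a Latt\`es map of a CM elliptic curve. Then for some $\eps>0$, only finitely many points of $\PP^1(K^{\mathrm{ab}})$ have canonical height less than $\eps$ with respect to $h$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Enlarge $k$ so that $h\in k(x)$. By Corollary~\ref{cor:poles}, the set $Y=\{\alpha\in\PP^1(\kab):h(\alpha)\in P_A\}$ is finite. If $\alpha\in\kab$ and $h^n(\alpha)\in P_A$, then $h^{n-1}(\alpha)\in Y$. So the canonical height of $\alpha$ is at most $Cd^{-n}$, where $C$ depends only on $h$ and $Y$.

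Take $\eps$ from Theorem~\ref{thm:FP}. All the $n$ with $Cd^{-n}<\eps$ together account for finitely many $\alpha$. Each of the finitely many remaining $n$ accounts for at most $d^{n-1}\#Y$ more.
\end{proof}

\end{document}
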